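\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sz}{\mathrm{Sz}}

\title{Avoiding Monotone Arithmetic Progressions in Orderings of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It was shown in (K\'arolyi and Komj\'ath, 2017) that every solvable group has a well ordering with no monotone arithmetic progression of length $6$, and that every group has one with no infinite monotone arithmetic progression. We settle whether some finite length can be avoided in all groups. It cannot, even in finite groups. A class of finite groups closed under normal subgroups and quotients has a common avoidable length if and only if it contains only finitely many non-abelian simple groups. Our orderings extend the residue classes and reversed blocks of (Adenwalla, 2024), and they give permutations avoiding length $5$ for all countable nilpotent groups and all countable free groups. For the converse we prove that progressions of any fixed length mix in $\SL_d(q)$, for fixed $d$ and large $q$, when the step has reducible characteristic polynomial. The case of length $4$ and $d=2$ is due to (Tao, 2013).
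\end{abstract}

\section{Introduction}

An arithmetic progression in a group $G$ is a sequence $a,ab,ab^2,\ldots,ab^{k-1}$ with $b\neq 1$, and we call $b$ its \emph{step}. An \emph{ordering} of $G$ is any linear order on its elements. It \emph{avoids $k$-APs} if no progression with $k$ terms is strictly increasing. A progression read backwards is again a progression, so decreasing ones are then excluded too. A \emph{permutation} of a countable group is an ordering which lists it as a finite or infinite sequence. Extending a term used for cyclic groups in \cite{Adenwalla}, we call $G$ \emph{$k$-permissible} if it has an ordering that avoids $k$-APs. Subgroups of $k$-permissible groups are $k$-permissible.

Davis, Entringer, Graham and Simmons \cite{Davis} showed that every finite cyclic group is $5$-permissible, and that the positive integers have a permutation avoiding $5$-APs but none avoiding $3$-APs. Ho \cite{Ho} has recently found one avoiding $4$-APs. For the integers, Geneson \cite{Geneson} avoided $6$-APs and Adenwalla \cite{Adenwalla} avoided $5$-APs. Ardal, Brown and Jungi\'c \cite{ABJ} proved that the rationals and the reals are $3$-permissible, and Hirose and Saito \cite{HS} found all order types that can occur for the rationals.

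General groups were studied by K\'arolyi and Komj\'ath \cite{KK}. They proved that solvable groups have well orderings avoiding $6$-APs, and that hypoabelian groups (those with no non-trivial perfect subgroup) are $5$-permissible. For an arbitrary group they obtained a well ordering with no \emph{infinite} monotone progression. This leaves the problem of whether every group is $k$-permissible for some $k$, and whether a single $k$ serves for all finite groups. We answer both questions in the negative and find where the boundary lies. Theorem \ref{main} says that a class of finite groups closed under normal subgroups and quotients is $k$-permissible for a common $k$ exactly when it contains finitely many non-abelian simple groups. It follows that some group with two generators contains monotone progressions of every finite length in every ordering. So the word ``infinite'' cannot be removed from the result of \cite{KK}.

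For countable groups we show that asking for a permutation costs little. A countable $k$-permissible group has a permutation avoiding $2k$-APs, and one avoiding $5$-APs if $k=3$. In particular the rationals, all countable nilpotent groups and all countable free groups have permutations avoiding $5$-APs. Every countable hypoabelian group and every finitely generated linear group has a permutation avoiding $k$-APs for some $k$.

The negative results come from counting progressions. Tao \cite{Tao} asked whether the terms of a random progression in a group such as $\SL_d(q)$ behave like independent random elements, a property known as \emph{mixing}. He proved this for three terms, and the three-term case was extended to non-abelian finite simple groups in \cite{PeluseMix} and to quasirandom groups in \cite{BHR}. For four terms he proved it in $\SL_2(q)$ when the step is restricted to be diagonalisable over $\mathbb{F}_q$. Theorem \ref{sld} extends this to all lengths and all $d$, for steps with reducible characteristic polynomial. We know of no earlier result of this kind for five or more terms.

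Our constructions come from two ideas in \cite{Adenwalla}. The first is to sort elements by residue class, since a progression either stays in one class or projects to a progression of classes. There it reduces the problem for finite cyclic groups to the primes, and here it reduces the problem for finite groups to the simple groups. The corresponding lemma for groups is already in \cite{KK}. The second is to cut the group into rapidly growing blocks and to reverse the order of the classes from one block to the next. These ideas are used in Theorems \ref{series} and \ref{blocks}. To show that large simple groups are a real obstruction we need other tools. We follow Tao \cite{Tao} in passing to an affine subgroup and in using the multidimensional Szemer\'edi theorem. We reach all lengths by the degree-lowering method of Peluse \cite{PelusePoly}, in the form developed by Peluse and Prendiville \cite{PP}.

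\section{Orderings by Cosets}

We start with the lemma that lets cosets play the part of residue classes. We repeat the proof because we need the particular ordering that it gives.

\begin{lemma}[\cite{KK}]\label{cosets}
Let $N$ be a normal subgroup of $G$. Orderings of $N$ and $G/N$ that avoid $k$-APs give an ordering of $G$ that avoids $k$-APs. It is a well ordering if they both are.
\end{lemma}

\begin{proof}
Choose a representative of each coset, with $1$ representing $N$. Compare elements of different cosets by the ordering of $G/N$. In the coset with representative $x$, compare $xn$ and $xn'$ as $n$ and $n'$ are compared in $N$. Take an increasing progression with step $b$. If $b\in N$, it lies in one coset and is a translate of an increasing progression in $N$. If $b\notin N$, consecutive terms lie in different cosets, so their images form a strictly increasing progression in $G/N$. In both cases there are fewer than $k$ terms. The last claim holds as the ordering is lexicographic.
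\end{proof}

A group of order less than $k$ is trivially $k$-permissible. So by Lemma \ref{cosets} every finite $2$-group is $3$-permissible, and every finite $p$-group is $(p+1)$-permissible. The next lemma passes from finite groups to infinite ones.

\begin{lemma}\label{compact}
Suppose that for every finite $A\subseteq G$ there is a homomorphism from $\langle A\rangle$ to a $k$-permissible group which is injective on $A$. Then $G$ is $k$-permissible.
\end{lemma}

\begin{proof}
Pulling back along the homomorphism orders $A$ with no increasing $k$-term progression. So the orderings of $G$ with no such progression inside $A$ form a non-empty closed subset of the compact space of all orderings. These subsets have the finite intersection property, and any ordering in all of them avoids $k$-APs.
\end{proof}

An \emph{ascending series} of $G$ is a well ordered chain $1=G_0\leq G_1\leq\cdots\leq G_\mu=G$ in which $G_\alpha$ is normal in $G_{\alpha+1}$ and unions are taken at limit ordinals.

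\begin{theorem}\label{series}
Let $k\geq 5$. Suppose $G$ has an ascending series in which each factor is cyclic or has order less than $k$. Then $G$ has a well ordering that avoids $k$-APs, in which every $G_\alpha$ is an initial segment.
\end{theorem}

\begin{proof}
Each factor has a well ordering avoiding $k$-APs, by \cite{Davis} for finite cyclic groups and by \cite{Adenwalla} for $\Z$. After a translation we may assume that it begins with the identity. Lemma \ref{cosets} then extends the well ordering of $G_\alpha$ to one of $G_{\alpha+1}$ which begins with $G_\alpha$. At a limit ordinal we take the union of the earlier orderings. This is a well ordering, and it avoids $k$-APs because any finite progression lies in an earlier term of the series.
\end{proof}

The derived series of a solvable group refines to an ascending series with cyclic factors. So the permutation in \cite{Adenwalla} immediately lowers the length $6$ in \cite{KK} to $5$.

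\section{5-AP Free Permutations}

Lemma \ref{cosets} does not give a permutation when an infinite coset has to be listed before another one. We overcome this by cutting $G$ into finite blocks. The first part of the next theorem uses the reversal from \cite{Adenwalla}, and the second needs only the growth of the blocks, as in \cite{Davis,Geneson}.

\begin{theorem}\label{blocks}
Let $G$ be a countable group.
\begin{enumerate}
\item If a normal subgroup $N$ has a permutation avoiding $5$-APs and $G/N$ is $3$-permissible, then $G$ has a permutation avoiding $5$-APs.
\item If $G$ is $k$-permissible, then it has a permutation avoiding $2k$-APs.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, let $\prec$ be an ordering of $G/N$ that avoids $3$-APs. Carry the permutation of $N$ to each coset by a left translation. Choose finite sets $\emptyset=B_0\subseteq B_1\subseteq\cdots$ with union $G$, such that each $B_i$ meets every coset in an initial segment and
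$$a,ab\in B_i\quad\text{implies}\quad ab^2,ab^3,ab^4\in B_{i+1}.$$
This is possible because each requirement adds only finitely many elements at each stage.

Let $X_i=B_i\setminus B_{i-1}$. Sort $X_i$ by cosets, using $\prec$ when $i$ is odd and its reverse when $i$ is even. Elements of the same coset keep the order of that coset. The permutation of $G$ is $X_1,X_2,X_3,\ldots$. Suppose that it contains an increasing progression $a_1,\ldots,a_5$ with step $b$.

\medskip
\noindent
\textbf{Case 1}: Let $b\in N$. All five terms lie in one coset. Since the $B_i$ meet this coset in initial segments, it is listed in its original order, which avoids $5$-APs. \hfill$\diamond$

\medskip
\noindent
\textbf{Case 2}: Let $b\notin N$, and write $y_j=a_jN$. Consecutive $y_j$ are distinct and $\prec$ avoids $3$-APs, so the sequence $y_1,\ldots,y_5$ rises and falls alternately. Hence no block contains three consecutive terms, and $y_2\prec y_3$ if and only if $y_4\prec y_5$. Let $a_2\in X_i$. Then $a_1,a_2\in B_i$, so $a_3,a_4,a_5\in X_i\cup X_{i+1}$. This forces $a_2,a_3\in X_i$ and $a_4,a_5\in X_{i+1}$. These two blocks list the cosets in opposite orders, so one of the two pairs is decreasing, a contradiction. \hfill$\diamond$

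\medskip
\noindent
For the second part, choose the $B_i$ so that $a,ab\in B_i$ implies $ab^j\in B_{i+1}$ for $2\leq j<2k$. Sort every block by an ordering of $G$ that avoids $k$-APs. The last $2k-1$ terms of an increasing $2k$-term progression would lie in two blocks. So $k$ consecutive terms would lie in one block, which is impossible.
\end{proof}

\begin{corollary}\label{examples}
Every countable nilpotent group and every countable free group has a permutation avoiding $5$-APs. Every countable hypoabelian group has one avoiding $10$-APs. Every finitely generated linear group has one avoiding $k$-APs for some $k$.
\end{corollary}

\begin{proof}
Free groups and finitely generated torsion-free nilpotent groups are residually finite $2$-groups, see \cite{Gruenberg}. By Lemma \ref{compact}, all free groups and all torsion-free nilpotent groups are therefore $3$-permissible. For a free group, apply Theorem \ref{blocks} with $N=1$.

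For a countable nilpotent group, let $N$ be the torsion subgroup. It is the union of a sequence of finite nilpotent subgroups, each subnormal in the next. So it has an ascending series of length at most $\omega$ with finite cyclic factors, and Theorem \ref{series} gives a permutation of $N$ avoiding $5$-APs. As $G/N$ is torsion-free and nilpotent, Theorem \ref{blocks} applies.

Hypoabelian groups are $5$-permissible by \cite{KK}. A finitely generated linear group has a normal subgroup of finite index which is residually a finite $p$-group for some prime $p$ \cite[Theorem 4.7]{Wehrfritz}. It is therefore $k$-permissible for some $k$ by Lemmas \ref{cosets} and \ref{compact}. In both cases the second part of Theorem \ref{blocks} finishes the proof.
\end{proof}

\section{Progressions in Affine Groups}

We now prove the estimate behind the negative results. Fix $k\geq3$. Let $F$ be a finite field, $T$ a finite abelian group and $\theta:T\to F^\times$ a homomorphism, and put $m=|\theta(T)|$. We write $\E$ for a uniform average and call a complex function \emph{bounded} if its modulus is at most $1$. In this section $o(1)$ denotes a quantity that tends to $0$ as $m\to\infty$, uniformly in $F$, $T$, $\theta$ and the bounded functions involved. For functions on $F\times T$, define
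$$\Lambda(f_0,\ldots,f_{k-1})=\E_{v,w\in F}\,\E_{h,\gamma\in T}\prod_{i=0}^{k-1}f_i\big(v+\theta(t_i)w,\,t_i\big),\qquad\text{where } t_i=h\gamma^i.$$
Let $f^\circ(y,t)=\E_{y'\in F}f(y',t)$, which depends only on $t$. We call $f$ \emph{balanced} if $f^\circ=0$.

\begin{theorem}\label{affine}
For bounded functions $f_0,\ldots,f_{k-1}$ we have $\Lambda(f_0,\ldots,f_{k-1})=\Lambda(f_0^\circ,\ldots,f_{k-1}^\circ)+o(1)$.
\end{theorem}

Fix a non-trivial additive character $\psi$ of $F$. A \emph{phase} is a function $\alpha(t)\psi(\xi(t)y)$, where $\alpha$ is bounded and $\xi:T\to F$ is arbitrary. It is balanced exactly when $\alpha(t)=0$ for every $t$ with $\xi(t)=0$. We will prove the following statement by induction on $j$.

\medskip
\noindent
$S(j)$: \emph{If $f_0,\ldots,f_{k-1}$ are bounded, at least one is balanced, and at most $j$ are not phases, then $\Lambda(f_0,\ldots,f_{k-1})=o(1)$.}

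\medskip
\noindent
For the first step we need the multidimensional Szemer\'edi theorem.

\begin{theorem}[\cite{FK}]\label{fk}
For every $\delta>0$ and every positive integer $L$ there is an $R$ such that each set of at least $\delta R^2$ points of $\{1,\ldots,R\}^2$ contains a translate of $\{(ea,ec):a,c\in\Z,\ |a|,|c|\leq L\}$ for some integer $e\geq1$.
\end{theorem}

\begin{lemma}\label{base}
The statement $S(0)$ holds.
\end{lemma}

\begin{proof}
Let $f_i(y,t)=\alpha_i(t)\psi(\xi_i(t)y)$, with $f_b$ balanced. Averaging over $v$ and $w$ shows that $|\Lambda|$ is at most the density of the set $E$ of pairs $(h,\gamma)$ for which
$$\sum_i\xi_i(t_i)=0,\qquad\sum_i\theta(t_i)\xi_i(t_i)=0,\qquad \xi_b(t_b)\neq0.$$
Suppose that $E$ has density at least $\delta$. Take $R$ from Theorem \ref{fk} with $L=2k^2$. We will reach a contradiction when $m>k!\,R$.

Choose $\rho_0\in T$ such that $\theta(\rho_0)$ generates the cyclic group $\theta(T)$. By averaging, there is a pair $(h_0,\gamma_0)$ with $(h_0\rho_0^a,\gamma_0\rho_0^c)\in E$ for at least $\delta R^2$ points $(a,c)\in\{1,\ldots,R\}^2$. So there are $h,\gamma\in T$ and $\rho=\rho_0^e$, with $1\leq e\leq R$, such that $(h\rho^a,\gamma\rho^c)\in E$ whenever $|a|,|c|\leq L$. Put $\lambda=\theta(\rho)$, and note that $\lambda^{k!}\neq1$. With $z_i(n)=\xi_i(h\gamma^i\rho^n)$ we have $z_b(0)\neq0$, and for $|a|,|c|\leq L$,
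\begin{equation}\label{grid}
\sum_i z_i(a+ic)=0,\qquad \sum_i\theta(h\gamma^i)\,\lambda^{a+ic}z_i(a+ic)=0.
\end{equation}

For $i<b$ let $e_i=(-i,1)$, and for $i>b$ let $e_i=(i,-1)$. Adding $e_i$ to $(a,c)$ leaves $a+ic$ unchanged and increases $a+bc$ by $|b-i|$. Take successive differences of \eqref{grid} along all the $e_i$, and evaluate at $(n,0)$ for $0\leq n\leq k^2$. All points used satisfy $|a|,|c|\leq L$, and only the terms with $i=b$ survive. If $\tau$ is the shift $(\tau z)(n)=z(n+1)$, we obtain
$$\big(P(\tau)z_b\big)(n)=\big(P(\lambda\tau)z_b\big)(n)=0\quad\text{for }0\leq n\leq k^2,\qquad\text{where }P(X)=\prod_{i\neq b}\big(X^{|b-i|}-1\big).$$
Every root $\zeta$ of $P$ in the algebraic closure of $F$ has $\zeta^{k!}=1$. As $\lambda^{k!}\neq1$, the polynomials $P(X)$ and $P(\lambda X)$ are coprime. Hence $A(X)P(X)+B(X)P(\lambda X)=1$ for some $A,B\in F[X]$ of degree less than $\deg P\leq k^2$. Substituting $\tau$ for $X$ and applying this to $z_b$ at $0$ gives $z_b(0)=0$, a contradiction.
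\end{proof}

The inductive step uses Gowers norms. Let $C$ denote complex conjugation. For $u\in F^s$ and $g:F\to\mathbb{C}$, put
$$\Delta_ug(y)=\prod_{\omega\in\{0,1\}^s}C^{s-|\omega|}g(y+\omega\cdot u),\qquad \|g\|_{U^s}^{2^s}=\E_{y,u}\Delta_ug(y),$$
with $\Delta_ug=g$ when $s=0$. On $F\times T$ we let $\Delta_u$ act on the first variable, and we write $[f]_s=\E_t\|f(\cdot,t)\|_{U^s}^{2^s}$ for $s\geq1$. Thus $[f]_1=\E|f^\circ|^2$. Note that $\Delta_u$ takes phases to phases.

For $u^0,u^1\in F^s$ let $u^\omega=(u_1^{\omega_1},\ldots,u_s^{\omega_s})$, and let $\Sigma u=u_1+\cdots+u_s$. Suppose $s\geq1$ and $b_1,\ldots,b_s$ are bounded functions on $F^s$, with $b_i$ independent of $u_i$. Applying the Cauchy--Schwarz inequality once in each variable gives the standard inequality
\begin{equation}\label{box}
\big|\E_uA(u)b_1(u)\cdots b_s(u)\big|^{2^s}\leq\E_{u^0,u^1}\prod_{\omega\in\{0,1\}^s}C^{s-|\omega|}A(u^\omega)
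\end{equation}
for any function $A$. If $A(u)=g(y+\Sigma u)$, the right side equals $\|g\|_{U^s}^{2^s}$.

A first consequence is that, for bounded functions and any $r$,
\begin{equation}\label{gvn}
|\Lambda(f_0,\ldots,f_{k-1})|\leq[f_r]_{k-1}^{1/2^{k-1}}+k^2/m.
\end{equation}
Indeed, $\theta(\gamma)$ has order at least $k$ for all but a proportion $k^2/m$ of the $\gamma$, and then the elements $\lambda_i=\theta(t_i)$ are distinct. Introduce uniform variables $y$, $w_0$ and $u_i$ for $i\neq r$ by setting $v+\lambda_rw=y+\Sigma u$ and $w=w_0+\sum_{i\neq r}u_i/(\lambda_r-\lambda_i)$. Then $v+\lambda_iw$ does not depend on $u_i$. By \eqref{box}, the average over $v,w$ has modulus at most $\|f_r(\cdot,t_r)\|_{U^{k-1}}$, and Jensen's inequality gives \eqref{gvn}.

Now fix $r$ and bounded functions $f_i$ for $i\neq r$. For $z=(w,\gamma)\in F\times T$, define
$$\Phi_z(y,t)=\prod_{i\neq r}f_i\Big(y+\big(\theta(t\gamma^{i-r})-\theta(t)\big)w,\;t\gamma^{i-r}\Big),\qquad D=\E_z\Phi_z.$$
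We call $D$ the \emph{dual function}. The substitution $t=t_r$, $y=v+\theta(t)w$ shows that, for every $f$,
\begin{equation}\label{dual}
\Lambda(f_0,\ldots,f_{r-1},f,f_{r+1},\ldots,f_{k-1})=\E_{y,t}f(y,t)D(y,t).
\end{equation}
The proof of the next lemma adapts the degree-lowering argument of \cite{PelusePoly,PP}.

\begin{lemma}\label{lower}
Assume $S(j-1)$, and suppose that at most $j-1$ of the functions $f_i$ with $i\neq r$ are not phases. For $s\geq0$ and $\delta>0$ there is a $\delta'>0$, depending only on $s$ and $\delta$, such that $[D]_{s+2}\geq\delta$ implies $[D]_{s+1}\geq\delta'$ once $m$ is large in terms of $k$, $s$ and $\delta$.
\end{lemma}

\begin{proof}
For $u\in F^s$, the function $D_u=\E_z\Delta_u\Phi_z$ is the dual function of the $\Delta_uf_i$. We claim that, uniformly in $u$ and in $\xi:T\to F$,
\begin{equation}\label{star}
\E_t\,\mathbf{1}_{\xi(t)\neq0}\,\big|\E_yD_u(y,t)\psi(\xi(t)y)\big|=o(1).
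\end{equation}
The left side equals $\E_{y,t}fD_u$ for a suitable balanced phase $f=\alpha(t)\psi(\xi(t)y)$, so the claim follows from \eqref{dual} and $S(j-1)$.

Choose $\varphi(u,t)\in F$ to maximise the modulus of
$$K(u,t)=\E_y\Delta_uD(y,t)\,\psi(\varphi(u,t)y).$$
For bounded $g$, Parseval's identity gives $\|g\|_{U^2}^4=\sum|\widehat g|^4\leq\max|\widehat g|^2$. Therefore
$$\E_{u,t}|K(u,t)|^2\geq\E_{u,t}\|\Delta_uD(\cdot,t)\|_{U^2}^4=[D]_{s+2}\geq\delta.$$

\medskip
\noindent
\textbf{Case 1}: Let $s=0$. By \eqref{star}, the $t$ with $\varphi(t)\neq0$ contribute $o(1)$ to $\E|K|^2$. The others contribute at most $[D]_1$, so $[D]_1\geq\delta/2$ for large $m$. \hfill$\diamond$

\medskip
\noindent
\textbf{Case 2}: Let $s\geq1$. Let $H$ be the set of $(u,t)$ with $|K(u,t)|\geq\delta/2$. Put $\beta=\overline K/|K|$ on $H$ and $\beta=0$ elsewhere, so that $\E_{u,t}\beta K\geq\delta/2$. In the product $\Delta_uD(y,t)$, replace the factor $D(y+\Sigma u,t)$ by $\E_z\Phi_z(y+\Sigma u,t)$. Each of the other factors is bounded and omits some $u_i$. For fixed $y,t,z$ we apply \eqref{box} with
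$$A(u)=\beta(u,t)\,\psi(\varphi(u,t)y)\,\Phi_z(y+\Sigma u,t).$$
The product of the terms involving $\Phi_z$ on the right of \eqref{box} is $\Delta_{u^1-u^0}\Phi_z(y+\Sigma u^0,t)$. Using Jensen's inequality, averaging over $z$ and translating $y$, we get
$$(\delta/2)^{2^s}\leq\E_{u^0,u^1,t}\,\mathbf{1}_Q\,\big|\E_yD_{u^1-u^0}(y,t)\,\psi(y\,\partial\varphi)\big|,\qquad\text{where }\partial\varphi=\sum_\omega(-1)^{s-|\omega|}\varphi(u^\omega,t).$$
Here $Q$ is the set of triples $(u^0,u^1,t)$ such that $(u^\omega,t)\in H$ for all $\omega$. By \eqref{star}, the triples with $\partial\varphi\neq0$ contribute $o(1)$. So for large $m$, a proportion at least $\kappa=\frac12(\delta/2)^{2^s}$ of all triples lie in $Q$ and have $\partial\varphi=0$.

For each $t$, fix the $u^0$ that occurs in most of these triples, and write $u$ for $u^1$. Every term of $\partial\varphi$ other than $\varphi(u,t)$ omits some $u_i$. Hence there are functions $\varphi_i(u,t)$, with $\varphi_i$ independent of $u_i$, such that a proportion at least $\kappa$ of the pairs $(u,t)$ lie in $H$ and satisfy $\varphi=\varphi_1+\cdots+\varphi_s$. It follows that
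$$\frac{\kappa\delta^2}{4}\leq\E_{u,t}\Big|\E_y\Delta_uD(y,t)\prod_{i=1}^s\psi(\varphi_i(u,t)y)\Big|^2=\E_{t}\,\E_{y,e\in F}\,\E_u\,\Delta_u\Delta_eD(y,t)\prod_{i=1}^s\psi(\varphi_i(u,t)e).$$
In the last expression, every factor except $\Delta_eD(y+\Sigma u,t)$ omits some $u_i$. By \eqref{box}, the average over $u$ has modulus at most $\|\Delta_eD(\cdot,t)\|_{U^s}$. Jensen's inequality now gives
$$(\kappa\delta^2/4)^{2^s}\leq\E_{t,e}\|\Delta_eD(\cdot,t)\|_{U^s}^{2^s}=[D]_{s+1},$$
as required. \hfill$\diamond$

\medskip
\noindent
This proves the lemma for every $s\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
We have $S(0)$ by Lemma \ref{base}. Assume $S(j-1)$, and take functions as in $S(j)$, with $f_b$ balanced.

\medskip
\noindent
\textbf{Case 1}: Suppose that $f_i$ is a phase for every $i\neq b$. Fix $\varepsilon>0$. For each $t$, at most $\varepsilon^{-2}$ Fourier coefficients of $f_b(\cdot,t)$ have modulus at least $\varepsilon$, and the coefficient at $0$ vanishes. So $f_b$ is the sum of at most $\varepsilon^{-2}$ balanced phases and a function $f'$ for which all Fourier coefficients of each $f'(\cdot,t)$ have modulus below $\varepsilon$. Each phase contributes $o(1)$ to $\Lambda$ by $S(0)$. With $f'$ in position $b$, the average over $v$ alone is a Fourier coefficient of $f'(\cdot,t_b)$ times a number of modulus at most $1$. Hence $|\Lambda|\leq\varepsilon+\varepsilon^{-2}o(1)$. As $\varepsilon$ is arbitrary, $\Lambda=o(1)$. \hfill$\diamond$

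\medskip
\noindent
\textbf{Case 2}: Suppose that $f_r$ is not a phase for some $r\neq b$, and let $D$ be the dual function of the others. Assume that $|\Lambda|\geq\delta$, where $m$ is large in terms of $k$ and $\delta$. By \eqref{dual} we have $\E|D|^2\geq\delta^2$, and $\E|D|^2$ is the value of $\Lambda$ with $\overline D$ in position $r$. So \eqref{gvn} gives $[D]_{k-1}\geq(\delta^2/2)^{2^{k-1}}$. After $k-2$ applications of Lemma \ref{lower}, we find that $[D]_1$ is at least a positive constant depending only on $k$ and $\delta$. But $[D]_1=\E\,\overline{D^\circ}D$ is the value of $\Lambda$ with the phase $\overline{D^\circ}$ in position $r$. The function $f_b$ is still present, so this value is $o(1)$ by $S(j-1)$, a contradiction. \hfill$\diamond$

\medskip
\noindent
By induction, $S(k)$ holds. The function $(f_i-f_i^\circ)/2$ is bounded and balanced, so replacing $f_i$ by $f_i^\circ$ changes $\Lambda$ by $o(1)$. Doing this for each $i$ in turn proves the theorem.
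\end{proof}

\section{Monotone Arithmetic Progressions in Finite Groups}

We next carry Theorem \ref{affine} over to larger groups. For $x,\gamma,c\in G$, the elements $x\gamma^ic$ form a progression with first term $xc$ and step $c^{-1}\gamma c$, unless $\gamma=1$.

\begin{theorem}\label{mixing}
For every $k\geq3$ and $\varepsilon>0$ there is an $\eta>0$ with the following property. Let $G$ be a finite group with an elementary abelian subgroup $V$, and let $T$ be an abelian subgroup that normalises $V$ and acts irreducibly on it. Suppose that $T$ induces at least $1/\eta$ automorphisms of $V$, and that $|\chi(v)|\leq\eta\chi(1)$ for every $v\in V\setminus\{1\}$ and every non-trivial irreducible character $\chi$ of $G$. Then all bounded functions $f_0,\ldots,f_{k-1}$ on $G$ satisfy
$$\Big|\E_{x,c\in G}\,\E_{\gamma\in T}\prod_{i=0}^{k-1}f_i(x\gamma^ic)-\prod_{i=0}^{k-1}\E f_i\Big|\leq\varepsilon.$$
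\end{theorem}

\begin{proof}
By Schur's lemma, $T$ generates a finite field $F$ of endomorphisms of $V$, and $V$ is one-dimensional over $F$. So there are an isomorphism $\iota:(F,+)\to V$ and a homomorphism $\theta:T\to F^\times$ with $t\,\iota(y)\,t^{-1}=\iota(\theta(t)y)$. Moreover $|F|>|\theta(T)|\geq1/\eta$.

The average is unchanged if we replace $x$ by $x\,\iota(v)h$ and $c$ by $\iota(w)c$, where $v,w\in F$ and $h\in T$ are uniform. The element $x\gamma^ic$ then becomes $x\,\iota(v+\theta(t_i)w)\,t_ic$, with $t_i=h\gamma^i$. So the average equals
$$\E_{x,c}\,\Lambda(g_0^{x,c},\ldots,g_{k-1}^{x,c}),\qquad\text{where }g_i^{x,c}(y,t)=f_i(x\,\iota(y)\,tc).$$
If $\eta$ is small enough, Theorem \ref{affine} lets us replace every $g_i^{x,c}$ by $(g_i^{x,c})^\circ$ with a total error of at most $\varepsilon/2$.

Let $f=f_i-\E f_i$, so that $\E|f|^2\leq1$. For each fixed $t$, expanding the square gives
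$$\E_{x,c}\big|\E_yf(x\,\iota(y)\,tc)\big|^2=\E_y\,\E_{z\in G}(A_yf)(z)\overline{f(z)},\qquad\text{where }(A_yf)(z)=\E_cf\big(zc^{-1}\iota(y)c\big).$$
On the part of the right regular representation belonging to $\chi$, the operator $A_y$ is multiplication by $\chi(\iota(y))/\chi(1)$. As $f$ has mean zero, the expression above is at most $1/|F|+\eta\leq2\eta$. We may therefore replace each $(g_i^{x,c})^\circ$ by the constant $\E f_i$, with a total error of at most $k\sqrt{2\eta}$. This is at most $\varepsilon/2$ for small $\eta$.
\end{proof}

\begin{lemma}\label{rankone}
For every $k\geq3$ there is a $q_0$ such that none of the groups $\SL_2(q)$, $\PSL_2(q)$ and $\Sz(q)$ with $q\geq q_0$ is $k$-permissible.
\end{lemma}

\begin{proof}
We first check the hypotheses of Theorem \ref{mixing} for any given $\eta$ and large $q$. Column orthogonality gives $|\chi(v)|^2\leq|C_G(v)|$.

\medskip
\noindent
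\textbf{Case 1}: In $\SL_2(q)$, let $V$ be the upper unitriangular subgroup and $T$ the diagonal subgroup. Then $T$ acts on $V\cong\mathbb{F}_q$ as multiplication by the non-zero squares. There are at least $(q-1)/2$ of these and they span $\mathbb{F}_q$ additively, so the action is irreducible. The centraliser of a non-identity element of $V$ has order at most $2q$, and every non-trivial irreducible character has degree at least $(q-1)/2$. So the character ratios are $O(q^{-1/2})$. The images of $V$ and $T$ in $\PSL_2(q)$ have the same properties, because its characters are characters of $\SL_2(q)$. \hfill$\diamond$

\medskip
\noindent
\textbf{Case 2}: In the Suzuki group $\Sz(q)$, let $V$ be the centre of a Sylow $2$-subgroup. We use the following facts from \cite{Suzuki}. The group $V$ is elementary abelian of order $q$, and a cyclic subgroup $T$ of order $q-1$ normalises it and permutes its non-identity elements transitively. Each of these elements has a centraliser of order $q^2$. Every non-trivial irreducible character has degree at least $(q-1)\sqrt{q/2}$. So the character ratios are again $O(q^{-1/2})$. \hfill$\diamond$

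\medskip
\noindent
Now take any ordering of one of these groups $G$, with $q$ large. Cut it into consecutive intervals $I_0,\ldots,I_{k-1}$, each with at least $|G|/(2k)$ elements. Apply Theorem \ref{mixing} to their indicator functions, with $\varepsilon=\frac12(2k)^{-k}$. We obtain $x,\gamma,c$ with $x\gamma^ic\in I_i$ for every $i$. This is an increasing progression with $k$ terms.
\end{proof}

We can now combine the two halves of the paper.

\begin{theorem}\label{main}
For each $k\geq3$, only finitely many non-abelian finite simple groups are $k$-permissible. Further, let $\mathcal{C}$ be a class of finite groups closed under taking normal subgroups and quotients. There is a $k$ for which every group in $\mathcal{C}$ is $k$-permissible if and only if $\mathcal{C}$ contains finitely many non-abelian simple groups, up to isomorphism.
\end{theorem}

\begin{proof}
Fix $k$, and take $q_0$ from Lemma \ref{rankone}. We use the classification of finite simple groups and standard facts about their subgroups, for which see \cite{Wilson}. Apart from finitely many exceptions, a non-abelian finite simple group falls under one of the following cases.

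\medskip
\noindent
\textbf{Case 1}: It is $A_n$ with $n$ large. Then it contains $\PSL_2(p)$ for a prime $p\geq\max(q_0,5)$, acting on the $p+1$ points of the projective line. \hfill$\diamond$

\medskip
\noindent
\textbf{Case 2}: It is of Lie type over a large field. Then it is a Suzuki group $\Sz(q)$, or it contains $\SL_2(q)$ or $\PSL_2(q)$, with $q\geq q_0$. \hfill$\diamond$

\medskip
\noindent
\textbf{Case 3}: It is a classical group of large rank. Then a Levi subgroup contains a central quotient of a special linear group of large dimension $n$. The even permutation matrices give a copy of $A_n$, and Case 1 applies. \hfill$\diamond$

\medskip
\noindent
In each case some subgroup is not $k$-permissible, so neither is the group. This proves the first statement and the ``only if'' part of the second.

Conversely, suppose that $\mathcal{C}$ contains finitely many non-abelian simple groups, and choose $k\geq5$ larger than all their orders. The composition factors of any $G\in\mathcal{C}$ lie in $\mathcal{C}$, so each is cyclic or has order less than $k$. By Theorem \ref{series}, $G$ is $k$-permissible.
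\end{proof}

\begin{corollary}\label{universal}
There is a group with two generators in which every ordering contains monotone progressions of every finite length. The group $\SL_2(\overline{\mathbb{F}}_p)$ has the same property for every prime $p$.
\end{corollary}

\begin{proof}
The permutations of $\Z$ generated by $n\mapsto n+1$ and the transposition $(0\ 1)$ include a copy of every $A_n$. The group $\SL_2(\overline{\mathbb{F}}_p)$ contains every $\SL_2(p^n)$. Apply Theorem \ref{main} and Lemma \ref{rankone}.
\end{proof}

We finish with the extension of the mixing theorem of \cite{Tao}. It uses the following bound of Gluck.

\begin{theorem}[\cite{Gluck}]\label{gluck}
There is a constant $C_0$ such that $|\chi(g)|\leq C_0q^{-1/2}\chi(1)$ for every non-central $g\in\SL_d(q)$ and every irreducible character $\chi$ of degree greater than $1$.
\end{theorem}

\begin{theorem}\label{sld}
Fix $k\geq3$ and $d\geq2$, and let $f_0,\ldots,f_{k-1}$ be bounded functions on $G=\SL_d(q)$. Let $x$ be uniform in $G$, and let $g$ be independent and uniform among the elements with reducible characteristic polynomial. Then
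$$\E_{x,g}\prod_{i=0}^{k-1}f_i(xg^i)-\prod_{i=0}^{k-1}\E f_i\longrightarrow0\qquad\text{as }q\to\infty,$$
uniformly in the $f_i$. If instead $g$ is uniform in $G$, the difference has modulus at most $2/d+o(1)$ as $q\to\infty$.
\end{theorem}

\begin{proof}
We use the description of maximal tori in \cite[Chapter 3]{Carter}. Let $\sigma\in S_d$ have cycle lengths $d_1,\ldots,d_\ell$, and identify $\mathbb{F}_q^d$ with $\bigoplus_j\mathbb{F}_{q^{d_j}}$. Let $T_\sigma$ consist of the elements of $\prod_j\mathbb{F}_{q^{d_j}}^\times$ with determinant $1$. There are $|G|/(|T_\sigma||C_{S_d}(\sigma)|)$ maximal tori of this type, all conjugate in $G$, and an element with distinct eigenvalues lies in exactly one maximal torus.

Choose $\sigma\in S_d$, then $\gamma\in T_\sigma$ and $c\in G$, all uniformly. By the count above, $c^{-1}\gamma c$ equals any given element with distinct eigenvalues with probability exactly $1/|G|$. Such elements make up a proportion $1-O_d(1/q)$ of $G$, and their characteristic polynomial is reducible exactly when $\ell\geq2$. Since $\ell=1$ has probability $1/d$, both claims follow if Theorem \ref{mixing} applies to every $T_\sigma$ with $\ell\geq2$, for any given $\eta$ and large $q$.

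The matrices $1+A$, where $A$ maps the second summand to the first and kills the others, form an elementary abelian group normalised by $T_\sigma$. Let $V$ be a minimal non-trivial invariant subgroup. For $s\in\mathbb{F}_q^\times$, the element $(s^{d_2},s^{-d_1},1,\ldots,1)$ of $T_\sigma$ multiplies $A$ by $s^{d_1+d_2}$. So $T_\sigma$ induces at least $(q-1)/d$ automorphisms of $V$. The group $G$ is perfect for $q\geq4$, so Theorem \ref{gluck} gives the required bound for all non-trivial irreducible characters.
\end{proof}

\section{Open Questions}

We close with some problems that our methods do not reach.

\begin{question}
Is the order of a non-abelian composition factor of a $k$-permissible finite group bounded in terms of $k$?
\end{question}

A positive answer would give a form of Theorem \ref{main} for single groups. The difficulty is that permissibility need not pass to quotients. For example, the group in Corollary \ref{universal} is a quotient of a free group, which is $3$-permissible.

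\begin{question}
How fast does the least $k$ for which $S_n$ is $k$-permissible grow?
\end{question}

It tends to infinity by Theorem \ref{main}. Our use of Theorem \ref{fk} gives only an extremely slow rate.

\begin{question}
Does every solvable group have a well ordering that avoids $4$-APs?
\end{question}

By the proof of Theorem \ref{series}, it is enough to decide this for cyclic groups. The finite cyclic case goes back to \cite{Davis} and is discussed in \cite{Adenwalla}.

\begin{question}
Does every hypoabelian group have a well ordering that avoids $k$-APs for some $k$?
\end{question}

Corollary \ref{examples} answers this for countable groups. The finite blocks in its proof cannot exhaust an uncountable group.

\begin{question}[\cite{Tao}]
Do progressions of length $k\geq4$ mix in $\SL_d(q)$, for fixed $d$ and unrestricted step?
\end{question}

By Theorem \ref{sld}, only the steps with irreducible characteristic polynomial remain. Such a step normalises no non-trivial unipotent subgroup, so there is no affine subgroup to which we can pass.

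\begin{thebibliography}{99}

\bibitem{Adenwalla} S. Adenwalla. Avoiding monotone arithmetic progressions in permutations of integers. \emph{Discrete Math.}, 347:114183, 2024.

\bibitem{ABJ} H. Ardal, T. Brown and V. Jungi\'c. Chaotic orderings of the rationals and reals. \emph{Amer. Math. Monthly}, 118:921--925, 2011.

\bibitem{BHR} A. Bhangale, P. Harsha and S. Roy. Mixing of 3-term progressions in quasirandom groups. In \emph{13th Innovations in Theoretical Computer Science Conference}, 2022.

\bibitem{Carter} R. W. Carter. \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}. Wiley, 1985.

\bibitem{Davis} J. A. Davis, R. C. Entringer, R. L. Graham and G. J. Simmons. On permutations containing no long arithmetic progressions. \emph{Acta Arith.}, 34:81--90, 1977.

\bibitem{FK} H. Furstenberg and Y. Katznelson. An ergodic Szemer\'edi theorem for commuting transformations. \emph{J. Analyse Math.}, 34:275--291, 1978.

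\bibitem{Geneson} J. Geneson. Forbidden arithmetic progressions in permutations of subsets of the integers. \emph{Discrete Math.}, 342:1489--1491, 2019.

\bibitem{Gluck} D. Gluck. Character value estimates for non-semisimple elements. \emph{J. Algebra}, 155:221--237, 1993.

\bibitem{Gruenberg} K. W. Gruenberg. Residual properties of infinite soluble groups. \emph{Proc. London Math. Soc.}, 7:29--62, 1957.

\bibitem{HS} M. Hirose and S. Saito. Characterization of order structures avoiding three-term arithmetic progressions. \emph{Order}, 42:231--239, 2025.

\bibitem{Ho} B. S. Ho. A 4AP-free permutation of the positive integers. arXiv:2609.12780, 2026.

\bibitem{KK} G. K\'arolyi and P. Komj\'ath. Well ordering groups with no monotone arithmetic progressions. \emph{Order}, 34:299--306, 2017.

\bibitem{PeluseMix} S. Peluse. Mixing for three-term progressions in finite simple groups. \emph{Math. Proc. Cambridge Philos. Soc.}, 165:279--286, 2018.

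\bibitem{PelusePoly} S. Peluse. On the polynomial Szemer\'edi theorem in finite fields. \emph{Duke Math. J.}, 168:749--774, 2019.

\bibitem{PP} S. Peluse and S. Prendiville. Quantitative bounds in the nonlinear Roth theorem. \emph{Invent. Math.}, 238:865--903, 2024.

\bibitem{Suzuki} M. Suzuki. On a class of doubly transitive groups. \emph{Ann. of Math.}, 75:105--145, 1962.

\bibitem{Tao} T. Tao. Mixing for progressions in nonabelian groups. \emph{Forum Math. Sigma}, 1:e2, 2013.

\bibitem{Wehrfritz} B. A. F. Wehrfritz. \emph{Infinite Linear Groups}. Springer, 1973.

\bibitem{Wilson} R. A. Wilson. \emph{The Finite Simple Groups}. Springer, 2009.

\end{thebibliography}

\end{document}
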